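\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathcal{Z}}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Products of nilpotents]{A note on products of nilpotents in $\ZZ$-stable projectionless C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Robert's theorem that products of two nilpotents are dense in every hereditary subalgebra of a $\ZZ$-stable projectionless C*-algebra. The factors are written down explicitly from one weighted shift in a dimension drop algebra. No comparison theory is used.
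\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\ZZ$ is the Jiang--Su algebra (\cite{JS}), and $\ZZ$-stability of a C*-algebra $A$ means that $A\otimes\ZZ\cong A$. Since R\o rdam's work on UHF-stable and $\ZZ$-stable algebras (\cite{Ror91,Ror04}), nilpotents have been a standard tool for approximating elements by invertibles. Robert brought this method to algebras that need not be simple or unital. As in his paper, we call $A$ \emph{projectionless} if $0$ is the only projection in each quotient of $A$. The purpose of this note is to give a simpler proof of his main result.

\begin{theorem}[{\cite[Theorem 1.1]{Rob}}]\label{main}
Suppose that the C*-algebra $A$ is $\ZZ$-stable and projectionless. If $x\in A$ and $B$ is the hereditary subalgebra that $x$ generates, then $x=\lim_n y_nz_n$ for some nilpotents $y_n,z_n\in B$.
\end{theorem}

Separability is not assumed. The classification results of \cite{Rob}, for Hilbert modules and for positive elements, depend on Theorem \ref{main} through the following consequence.

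\begin{corollary}[{\cite[Corollary 3.2]{Rob}}]\label{sr}
Every $\ZZ$-stable projectionless C*-algebra almost has stable rank one.
\end{corollary}

Two ideas in the proof below are Robert's. One is to build a nilpotent from a shift in $\ZZ$, adding a square-zero term that makes up for what the shift loses. The other is the spectral gap argument that finds room in $A$ for this term. In \cite[Lemma 2.1]{Rob} the shift moves along a tower of equivalent orthogonal elements of $\ZZ$ which leaves over a small remainder. The tower comes from the proof of \cite[Lemma 4.2]{Ror04}, a lengthy construction with several paths of unitaries (see also \cite[Proposition 5.1]{RW} and \cite[Section 2]{Sato}). The square-zero term is then extracted from an inequality in the Cuntz semigroup of $\ZZ$. Later factorizations in simple algebras, such as the one in the proof of \cite[Theorem 5.7]{FL}, also rest on Cuntz comparison.

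Here the tower, the remainder and the comparison step are all dispensed with. We multiply the ordinary shift matrix by a diagonal weight, chosen so that powers of the same matrix carry the defect to mutually orthogonal positions. This gives a closed formula for a single element $w$ that supplies both factors. About $\ZZ$ we use only that it contains the prime dimension drop algebras and that it is isomorphic to its infinite tensor power. In particular, we do not need to know that $\ZZ$-stability passes to hereditary subalgebras.

\section{Proof of Theorem \ref{main}}

We begin with notation and the two facts about $\ZZ$. The unitization of $A$ is written $A^\sim$. Given $m\geq 1$, put $N=m(m+1)$. For a divisor $n$ of $N$, let $D_n\subseteq M_N$ consist of the block diagonal matrices $\mathrm{diag}(c,\dots,c)$ with $c\in M_n$. We use the dimension drop algebra in the form
\[
Z_{m,m+1}=\{F\in C([0,1],M_N) : F(0)\in D_m,\ F(1)\in D_{m+1}\}.
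\]
\begin{enumerate}
\item[(Z1)] $Z_{m,m+1}$ embeds unitally in $\ZZ$ (\cite{JS}; see \cite[Theorem 2.1]{Ror04}).
\item[(Z2)] If $A$ is $\ZZ$-stable, there are isomorphisms $\sigma_k\colon A\otimes\ZZ\to A$ such that $\sigma_k(c\otimes 1)\to c$ for all $c\in A$ (\cite[Lemma 4.4]{Ror04}). They are obtained by writing $A\cong A\otimes\ZZ^{\otimes\infty}$ and inserting the extra copy of $\ZZ$ in the $k$-th place.
\end{enumerate}
We also use the elementary fact that a positive element of the closed ideal generated by $b\geq 0$ is a limit of finite sums $\sum_i c_ibc_i^*$ (see the lines preceding \cite[(4.1)]{Ror04}).

\begin{lemma}\label{key}
Let $b_0,\dots,b_{m-1}$ be elements of a C*-algebra $A$ such that $b_ib_j=0$ for all $i,j$, and put $h=\sum_i b_ib_i^*$. There is a nilpotent $w\in C^*(b_0,\dots,b_{m-1})\otimes\ZZ$ such that $ww^*=h\otimes 1$ and $(hx\otimes 1)w$ is nilpotent for every $x\in A$.
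\end{lemma}

\begin{proof}
Let $\xi_0,\dots,\xi_{N-1}$ be the standard basis of $\C^N$, and let $S$ be the shift: $S\xi_k=\xi_{k+1}$ for $k<N-1$, and $S\xi_{N-1}=0$. For a divisor $n$ of $N$, let $P_n$ be the projection onto the span of $\xi_0,\xi_n,\xi_{2n},\dots,\xi_{N-n}$. Thus $P_N\leq P_n$ and $SS^*=1-P_N$. If $0\leq j<n$, then $S^j$ sends $\xi_{ln}$ to the vector $\xi_{ln+j}$ of the same block, while $(1-P_n)S$ is the shift within each block. Hence
\begin{equation}\label{matrices}
(1-P_n)S\in D_n,\qquad S^jP_n\in D_n,\qquad P_nS^{*i}S^jP_n=\delta_{ij}P_n\qquad(0\leq i,j<n).
\end{equation}

Let $d$ be the path of diagonal matrices that is affine on each half of $[0,1]$ and satisfies
\[
d(0)=P_m,\qquad d(\tfrac12)=P_N,\qquad d(1)=P_{m+1}.
\]
Define
\[
s=(1-d)^{1/2}S,\qquad v_i=d^{1/2}S^{*i}\quad(0\leq i<m).
\]
By \eqref{matrices}, these paths lie in $Z_{m,m+1}$, as does $d$. We regard them as elements of $\ZZ$ by (Z1). For each $t$, the matrix $s(t)$ is strictly lower triangular, and $P_N\leq d(t)\leq P_n$ with $n=m$ or $n=m+1$. So $SS^*=1-P_N$ and \eqref{matrices} give
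\[
s^N=0,\qquad ss^*=1-d,\qquad v_iv_j^*=\delta_{ij}d.
\]

Now set
\[
w=h^{1/2}\otimes s+\sum_i b_i\otimes v_i .
\]
The hypothesis gives $b_ih=0$, and so $b_ih^{1/2}=0$. The cross terms in $ww^*$ therefore vanish, and
\[
ww^*=h\otimes(1-d)+\sum_i b_ib_i^*\otimes d=h\otimes 1 .
\]
Let $r$ be either $1\in A^\sim$ or $hx$, and put $y=(r\otimes 1)w$. In both cases $(b_i\otimes 1)y=0$ for all $i$. Hence $y^2=(rh^{1/2}\otimes s)y$, and by iteration $y^{N+1}=(rh^{1/2}\otimes s)^Ny=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $a=x^*x+xx^*$, so that $B=\overline{aAa}$. For $\delta>0$, let $\varphi_\delta$ be the continuous function that is $0$ on $[0,\delta]$, affine on $[\delta,2\delta]$, and $1$ on $[2\delta,\infty)$. Given $\epsilon>0$, consider the elements
\[
e=\varphi_\epsilon(a),\qquad f=(a-2\epsilon)_+(3\epsilon-a)_+,\qquad g=\varphi_{3\epsilon}(a)
\]
of $B$. They satisfy $ef=f$, $eg=g$ and $fg=0$.

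Let $I$ be the closed ideal of $A$ generated by $f^2$. The image of $a$ in $A/I$ has no spectrum in $(2\epsilon,3\epsilon)$. Its spectral projection for $[3\epsilon,\infty)$ thus belongs to $A/I$, and so is zero. It follows that $g\in I$. Choose $c_0,\dots,c_{m-1}\in A$ with $\|g-\sum_i c_if^2c_i^*\|<\epsilon$, and put
\[
b_i=gc_if,\qquad h=\sum_i b_ib_i^*.
\]
Then $b_ib_j=0$, $eb_i=b_ie=b_i$, and $\|h-g^3\|<\epsilon$. As $\epsilon\to0$, the elements $g^3$ form an approximate unit of $B$, so $hxh\to x$. It is therefore enough to approximate $hxh$, for fixed $\epsilon$, by products of two nilpotents of $B$.

Take $w$ from Lemma \ref{key}. Then
\[
y=(hx\otimes 1)w\qquad\text{and}\qquad z=w^*
\]
are nilpotent, and $yz=hxh\otimes 1$. Both lie in the algebra $R=\{c\in A\otimes\ZZ : (e\otimes 1)c=c\}$.

It remains to carry $y$ and $z$ into $B$. With $\sigma_k$ as in (Z2), the elements $u_k=1+e^2-\sigma_k(e^2\otimes 1)$ of $A^\sim$ tend to $1$, so they are invertible for large $k$. For $c\in R$ we have $u_k\sigma_k(c)=e^2\sigma_k(c)$, that is, $u_k^{-1}e^2\sigma_k(c)=\sigma_k(c)$. Hence the linear map
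\[
\theta_k\colon R\to eAe\subseteq B,\qquad \theta_k(c)=e\,\sigma_k(c)\,u_k^{-1}e,
\]
is multiplicative. So $\theta_k(y)$ and $\theta_k(z)$ are nilpotents of $B$, and
\[
\theta_k(y)\theta_k(z)=\theta_k(hxh\otimes 1)\longrightarrow ehxhe=hxh.\qedhere
\]
\end{proof}

\begin{remark}\label{norms}
The proof also controls the norms of the factors. We have $\|h\|<1+\epsilon$, $\|z\|=\|h\|^{1/2}$, $\|y\|\leq\|h\|^{3/2}\|x\|$, and $\|\theta_k\|\leq\|u_k^{-1}\|\to 1$. After multiplying by scalars that tend to $1$, we may thus take $\|y_n\|\leq\|x\|$ and $\|z_n\|\leq 1$ in Theorem \ref{main}.
\end{remark}

\begin{remark}
The element $w$ is easy to picture as a path in $M_N(A)$. Where $d(t)=P_n$, it is a direct sum of copies of the $n\times n$ companion matrix
\[
\begin{pmatrix}
b_0&b_1&\cdots&b_{n-1}\\
h^{1/2}&0&&\\
&\ddots&\ddots&\\
&&h^{1/2}&0
\end{pmatrix},
\]
with $b_i=0$ for $i\geq m$. The path joins $m+1$ blocks of size $m$ into one block of size $N$, and then splits that block into $m$ blocks of size $m+1$.
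\end{remark}

\section{Proof of Corollary \ref{sr}}

For completeness we recall Robert's definition and his deduction of the corollary.

\begin{definition}[{\cite[Definition 3.1]{Rob}}]
A C*-algebra almost has stable rank one if each of its hereditary C*-subalgebras $B$ lies in the closure of the invertible group of $B^\sim$.
\end{definition}

\begin{proof}[Proof of Corollary \ref{sr}]
Let $B$ be a hereditary C*-subalgebra and let $x\in B$. Theorem \ref{main} and Remark \ref{norms} give bounded sequences of nilpotents $y_n,z_n\in B$ with $y_nz_n\to x$. A nilpotent has spectrum $\{0\}$, so the products $(y_n+\frac1n)(z_n+\frac1n)$ are invertible in $B^\sim$. They converge to $x$.
\end{proof}

The paper \cite{Rob} ends by asking whether a simple, stably projectionless, $\ZZ$-stable C*-algebra must in fact have stable rank one. Fu, Li and Lin have since shown that it must (\cite[Corollary 6.8]{FLL}).

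\begin{thebibliography}{FLL22}

\bibitem[FLL22]{FLL}
X.~Fu, K.~Li and H.~Lin, \emph{Tracial approximate divisibility and stable rank one}, J. London Math. Soc. (2) \textbf{106} (2022); arXiv:2108.08970.

\bibitem[FL22]{FL}
X.~Fu and H.~Lin, \emph{Nonamenable simple C*-algebras with tracial approximation}, Forum Math. Sigma \textbf{10} (2022); arXiv:2101.07900.

\bibitem[JS99]{JS}
X.~Jiang and H.~Su, \emph{On a simple unital projectionless C*-algebra}, Amer. J. Math. \textbf{121} (1999), 359--413.

\bibitem[Rob16]{Rob}
L.~Robert, \emph{Remarks on $\ZZ$-stable projectionless C*-algebras}, Glasg. Math. J. \textbf{58} (2016), 273--277; arXiv:1112.6069.

\bibitem[R{\o}r91]{Ror91}
M.~R\o rdam, \emph{On the structure of simple C*-algebras tensored with a UHF-algebra}, J. Funct. Anal. \textbf{100} (1991), 1--17.

\bibitem[R{\o}r04]{Ror04}
M.~R\o rdam, \emph{The stable and the real rank of $\ZZ$-absorbing C*-algebras}, Internat. J. Math. \textbf{15} (2004), 1065--1084; arXiv:math/0408020.

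\bibitem[RW10]{RW}
M.~R\o rdam and W.~Winter, \emph{The Jiang--Su algebra revisited}, J. Reine Angew. Math. \textbf{642} (2010), 129--155; arXiv:0801.2259.

\bibitem[Sat10]{Sato}
Y.~Sato, \emph{The Rohlin property for automorphisms of the Jiang--Su algebra}, J. Funct. Anal. \textbf{259} (2010), 453--476; arXiv:0908.0135.

\end{thebibliography}

\end{document}
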